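\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage{enumitem}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oc}{\widehat{\mathbb{C}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
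\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\epsilon}{\varepsilon}

\title{Linearization and twist for Miquel dynamics\\ with arbitrary periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve Miquel dynamics for square-grid circle patterns with an arbitrary lattice of periods. Every infinite orbit, whatever its M\"obius monodromy and however singular its spectral curve, comes from a translation on a generalized Jacobian. For non-degenerate biperiodic patterns we express the vertices through theta functions and prove Kolmogorov's twist condition. It follows that almost every such orbit with periods $(m,n)$ drifts to infinity at linear speed and, modulo translations, fills tori of dimension exactly $mn/2-\gcd(m,n)+1$. The patterns which are periodic in time up to translation are dense among the non-degenerate ones.
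\end{abstract}

\section{Introduction}

Miquel dynamics, proposed by Kenyon and first studied by Ramassamy~\cite{R}, replaces every second circle of a square-grid circle pattern by means of Miquel's theorem. For $(2,2)$-biperiodic patterns with a non-degenerate invariant quartic, Glutsyuk and Ramassamy~\cite{GR} proved that the motion of one vertex relative to another is a translation on an elliptic curve. For general periods, Affolter~\cite{A21} and Kenyon, Lam, Ramassamy and Russkikh~\cite{KLRR} then established integrability by attaching to the circle centers face weights which follow the dimer integrable system of Goncharov and Kenyon~\cite{GK}. For generic weights, that system is a translation on a Jacobian~\cite{F}. M\"obius invariant weights were later found in~\cite{A23,AM}.

The weights do not record the position of the pattern, and integrability only bounds the dimension of orbit closures from above. In this article we linearize the absolute motion of the vertices, for all periods and with no assumption on the spectral curve. In the non-degenerate case we also determine the typical orbit closures and the long-time behavior of the vertices.

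\subsection{Circle patterns and their periods}

A \emph{pattern} is a map $S$ from $\Z^2$ to the Riemann sphere $\oc$ such that the points $S_{i,j},S_{i+1,j},S_{i+1,j+1},S_{i,j+1}$ are distinct and lie on a circle $c_{i,j}$, possibly a line. As in~\cite{R}, faces sharing an edge must have distinct circles. We call $c_{i,j}$ black if $i+j$ is even and white otherwise. The two circles of one color at a vertex are also distinct, since otherwise they would share three points with a neighboring circle.

The mutation $\mu_w$ (resp.\ $\mu_b$) moves each vertex to the second intersection point of its two black (resp.\ white) circles, and fixes it in case of tangency. It is \emph{defined} at $S$ if the result is a pattern. We put $\mu=\mu_b\circ\mu_w$ and write $S(0)=S$, $S(1)=\mu_w(S)$, $S(2)=\mu(S)$, and so on. The orbit of $S$ is \emph{complete} if $S(t)$ is defined for all $t\geq0$.

We label the even vertex $(a-b,a+b)$ by $(a,b)\in\Z^2$. Let $\Lambda$ be a lattice of periods preserving the colors. In the coordinates $(a,b)$ it is a subgroup of $\Z^2$ of finite index $N$, whose projections to the two axes are $r_1\Z$ and $r_2\Z$. Set
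\[
r=\lcm(r_1,r_2),\qquad g=N-r_1-r_2+1 .
\]
For $(m,n)$-biperiodic patterns, with $m$ and $n$ even, this gives
\[
N=\frac{mn}2,\qquad r=\frac{\gcd(m,n)}2,\qquad g=\frac{mn}2-\gcd(m,n)+1\geq1 .
\]

A pattern is \emph{twisted} if $S_{v+\lambda}=\rho(\lambda)S_v$ for all $\lambda\in\Lambda$, where the \emph{monodromy} $\rho:\Lambda\to\mathrm{PGL}_2(\cc)$ fixes a point of $\oc$. Such a point exists unless $\rho(\Lambda)$ is a Klein four-group, and in that case it suffices to replace $\Lambda$ by a sublattice. We denote by $\calS_\Lambda$ the set of \emph{biperiodic} patterns, for which $\rho(\lambda)$ is the translation by $u(\lambda)$ and $u(\Lambda)$ is a lattice in $\cc$.

\subsection{Translation on generalized Jacobians}
\label{subsec:translation}

View $\oc$ as the set of complex lines in $\cc^2$. We will see that the even vertices of a twisted pattern lift to vectors $\psi_{a,b}\in\cc^2$ satisfying
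\begin{equation}
\label{eq:relations}
\sum_{\alpha,\beta\in\{0,1\}}K^{\alpha\beta}_{a,b}\,\psi_{a+\alpha,b+\beta}=0,\qquad \psi_{(a,b)+\lambda}=M_\lambda\psi_{a,b},
\end{equation}
where the coefficients are \emph{real}, non-zero and $\Lambda$-periodic, and $\lambda\mapsto M_\lambda$ is a lift of $\rho$ to a homomorphism into $\mathrm{GL}_2(\cc)$. Write $\bx^\lambda=x^{\lambda_1}y^{\lambda_2}$. The ring $\R[x^{\pm1},y^{\pm1}]$ is free of rank $N$ over the subring $\R[\Lambda]$ spanned by the $\bx^\lambda$ with $\lambda\in\Lambda$. Let $P\in\R[\Lambda]$ be the determinant of the endomorphism
\[
K:\ x^ay^b\longmapsto\sum_{\alpha,\beta}K^{\alpha\beta}_{a,b}\,x^{a+\alpha}y^{b+\beta}.
\]
Its Newton polygon is $[0,N]^2$. Let $\calX$ be the toric surface of this square relative to $\Lambda$, with torus $T=\operatorname{Spec}\R[\Lambda]$. It is a finite quotient of $\PP^1\times\PP^1$, and its boundary divisors $D_1,D_2,D_3,D_4$ are the images of $x=\infty$, $y=\infty$, $x=0$, $y=0$. The \emph{spectral curve} $C\subset\calX$ is the closure of $\{P=0\}$, taken with multiplicities. It has arithmetic genus $g$ and carries the divisor of degree zero
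\[
D=\frac r{r_1}(D_1+D_3)-\frac r{r_2}(D_2+D_4).
\]

The real algebra $\calA$ generated by the $M_\lambda$ defines a subscheme $Z=\operatorname{Spec}\calA$ of $C\cap T$, of length at most four. The \emph{generalized Jacobian} $G$ is the group of line bundles on $C$ which have degree zero on each complex irreducible component and are trivialized along $Z$. It is a connected commutative real algebraic group of dimension at most $g+3$. Let $\delta$ be the bundle $\calO_C(D)$, trivialized along $Z$ by its section $1$.

\begin{theorem}
\label{thm:translation}
Let $S$ be any twisted pattern with a complete orbit. Then $\delta\in G(\R)$. There are a Zariski-open neighborhood $U$ of $0$ in $G(\R)$ and a map $\Phi$, given by rational functions, from $U$ to the patterns with the same monodromy and spectral curve as $S$, such that $\Phi(0)=S$ and
\[
\mu^r(\Phi(\ell))=\Phi(\ell+\delta)
\]
whenever the left-hand side is defined. In particular $S(2rk)=\Phi(k\delta)$ for all $k\geq0$.
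\end{theorem}

The curve may be singular, reducible or non-reduced, and the motion is not renormalized. Thus Theorem~\ref{thm:translation} goes beyond~\cite{GR} already for $m=n=2$, where $g=r=1$. The principle that dimer mutations tensor a spectral sheaf with a line bundle comes from~\cite{GK,F} and, in a form valid for all weights, from Treumann, Williams and Zaslow~\cite{TWZ}. Our contribution is to read the vertices off such a sheaf. The lift~\eqref{eq:relations} turns mutations into Laplace transformations of a net of planar quadrilaterals in $\R\PP^3$, whose link with dimers appears in~\cite{AGPR}. This lift is closely related to the $\mathrm{PO}(3,3)$ symmetry found by Affolter and M\"uhlhoff~\cite{AM}, since $\mathfrak{so}(3,3)\cong\mathfrak{sl}_4(\R)$.

For the rest of the introduction assume $g\geq1$. Call $P$ \emph{non-degenerate} if $C$ is smooth and transverse to the $D_k$, and let $\calS^0_\Lambda\subset\calS_\Lambda$ be the corresponding set of patterns. For $S\in\calS^0_\Lambda$ we have
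\begin{equation}
\label{eq:monodromy}
M_\lambda=\bx^\lambda(p)\begin{pmatrix}1&u(\lambda)\\0&1\end{pmatrix},\qquad u(\lambda)=\partial\log\bx^\lambda ,
\end{equation}
for a non-real point $p\in C$ and a tangent vector $\partial$ to $C$ at $p$. The triple $(C,p,u)$, taken modulo the action of $T(\R)$, is conserved by $\mu$. The points of $C\cap D_k$ are real. An \emph{ordering} is a choice, for each $k$, of a periodic enumeration $(q_{k,j})_{j\in\Z}$ of these points. It defines divisors $\eta(\nu)$ of degree $|\nu|=\nu_1+\dots+\nu_4$, for $\nu\in\Z^4$, by
\[
\eta(0)=0,\qquad \eta(\nu)-\eta(\nu-e_k)=q_{k,\nu_k},
\]
where $e_1,\dots,e_4$ is the standard basis. For a vertex $v=(i,j)$ and a time $t$, put
\begin{gather}
\nu(v,t)=\left(\left\lceil\tfrac{t+i+j}2\right\rceil,\left\lceil\tfrac{j-i-t}2\right\rceil,\left\lceil\tfrac{t-i-j}2\right\rceil,\left\lceil\tfrac{i-j-t}2\right\rceil\right),\label{eq:nu}\\
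\eta_{v,t}=\eta(\nu(v,t))-|\nu(v,t)|\,\bar p .\notag
\end{gather}

For a divisor $\eta$ of degree zero, let $\Omega_\eta$ be the differential with simple poles, residue divisor $\eta$ and purely imaginary periods. Let
\[
\|\theta\|^2(\xi)=|\theta(\xi)|^2\exp\left(-2\pi\,{}^t(\operatorname{Im}\xi)(\operatorname{Im}\tau)^{-1}\operatorname{Im}\xi\right)
\]
be the squared norm of Riemann's theta function, $\tau$ being the period matrix. We view it as a function on $\Pic^{g-1}(C)$ vanishing on the effective classes. For $L\in\Pic^g(C)$, let $\zeta(L)$ be the $(1,0)$-derivative along $\partial$ of $z\mapsto\log\|\theta\|^2(L-z)$ at $z=p$.

\begin{theorem}
\label{thm:theta}
The set $\calS^0_\Lambda$ is non-empty and open in $\calS_\Lambda$, and it is a manifold of dimension $2N+5$.
\begin{enumerate}[label=(\roman*)]
\item Modulo translations, the patterns of $\calS^0_\Lambda$ with given $(C,p,u)$ correspond bijectively to the pairs formed by an ordering and a point $L$ in a Zariski-open subset of $\Pic^g(C)(\R)$, which depends on the ordering. The map $\mu$ shifts the ordering and adds $\eta(1,-1,1,-1)$ to $L$. The map $\mu^r$ fixes the ordering and adds $D$ to $L$.
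\item For each $S\in\calS^0_\Lambda$ there is $c\in\cc$ such that, whenever $S(t)$ is defined,
\begin{equation}
\label{eq:theta}
S_v(t)=c+\zeta(L+\eta_{v,t})-\Omega_{\eta_{v,t}}(\partial).
\end{equation}
\end{enumerate}
\end{theorem}

Formula~\eqref{eq:theta} is obtained by the Baker--Akhiezer method~\cite{Kr}. Related formulas for circle centers in genus one appear in~\cite{BCT}. Part~(i) contains a porism of Poncelet type: a complete orbit is periodic up to translation if and only if $D$ is a torsion class, a condition on $C$ alone.

\subsection{Frequencies and drift}

Theorem~\ref{thm:theta} leaves open whether orbits fill their tori or are confined by further integrals. The polynomial $P$ has $g$ \emph{interior coefficients}, indexed by $\Lambda\cap(0,N)^2$, which play the role of the Hamiltonians of~\cite{GK}. The groups $\Pic^0(C)(\R)$ of nearby real curves are identified through their period lattices, so that the class of $D$ becomes a real-analytic function of $P$. The next result is Kolmogorov's twist condition for this frequency map. It holds for every topological type of real curve.

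\begin{theorem}
\label{thm:twist}
On the space of real non-degenerate polynomials, the derivative of $[D]\in\Pic^0(C)(\R)$ with respect to the interior coefficients is invertible outside a nowhere dense analytic subset. Consequently:
\begin{enumerate}[label=(\roman*)]
\item almost every $S\in\calS^0_\Lambda$ has a complete orbit which, modulo translations, is equidistributed in a finite union of tori of dimension exactly $g$;
\item every continuous function on $\calS^0_\Lambda$ invariant under $\mu$ and under translations is locally constant on the level sets of $(C,p,u)$;
\item the patterns whose orbit is periodic up to translation are dense in $\calS^0_\Lambda$.
\end{enumerate}
\end{theorem}

So there are exactly $2N+3-g$ independent translation-invariant integrals. For $m=n=2$ this number is six, which together with the position of a base vertex gives the eight quantities listed in~\cite{GR}. For the $(4,4)$-biperiodic patterns simulated in~\cite{R}, the typical tori have dimension five.

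The closest result we know for dimers is that of George and Inchiostro~\cite{GI}, who show that such translations generically have infinite order. Density of torsion parameters was proved for complex curves on a quadric in~\cite{ALP}, and for real hyperelliptic curves by Lawrence~\cite{L} and by Andr\'e, Corvaja and Zannier~\cite{ACZ}. We take the use of a nodal degeneration from~\cite{L} and the use of algebraic monodromy groups from~\cite{ACZ}.

Our last statement extends the invariant measure of~\cite{GR} and describes the motion which the renormalization of that paper removes.

\begin{corollary}
\label{cor:drift}
The Haar measures on the copies of $\Pic^g(C)(\R)$ in Theorem~\ref{thm:theta} define a measure preserved by $\mu$. For almost every $S\in\calS_\Lambda^0$, the velocity $\mathbf V=-\Omega_D(\partial)/2r$ is non-zero and
\[
S_v(t)=t\,\mathbf V+O(t^{1/2+\epsilon})\qquad(t\to\infty)
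\]
for every vertex $v$ and every $\epsilon>0$. If $g=1$, then $S_v(t)=t\,\mathbf V+O(1)$ for every complete orbit in $\calS^0_\Lambda$.
\end{corollary}

Almost every Delaunay pattern is non-degenerate (Remark~\ref{rem:delaunay}). We do not prove that $\calS^0_\Lambda$ is dense in all of $\calS_\Lambda$; its complement is covered only by Theorem~\ref{thm:translation}.

\subsection*{Outline of the paper}
In Section~\ref{sec:curve} we lift a pattern to $\cc^2$ and attach to it a family of sheaves on $C$. Section~\ref{sec:mutation} describes the mutations in terms of these sheaves and proves Theorem~\ref{thm:translation}. Section~\ref{sec:nondegenerate} treats non-degenerate patterns and contains the proof of Theorem~\ref{thm:theta}. Theorem~\ref{thm:twist} and Corollary~\ref{cor:drift} are proved in Section~\ref{sec:twist}.

\section{The lift of a pattern and the curve $C$}
\label{sec:curve}

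We first translate incidences between circles into real linear algebra, and then encode the resulting linear relations by sheaves.

\subsection{Real subspaces of $\cc^2$}

A real line $V\subset\cc^2$ determines the point $[V]=V+\ii V$ of $\oc$, and a real $3$-space $V$ determines the point $[V]=V\cap\ii V$. A real plane which is not a complex line is called \emph{totally real}. It is equivalent to $\R^2$ under $\mathrm{GL}_2(\cc)$, so its lines correspond bijectively to the points of a circle. In each case we say that the subspace lies \emph{over} the point or circle.

\begin{lemma}
\label{lem:linear}
\begin{enumerate}[label=(\alph*)]
\item Given two distinct points of a circle and a real line over the first, exactly one real line over the second spans with it a plane over the circle.
\item Let $\Pi\neq\Pi'$ be totally real planes in a real $3$-space $V$. Their circles are distinct and meet exactly at $[V]$ and $[\Pi\cap\Pi']$, tangentially if these points coincide.
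\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the points to be $0$ and $\infty$ and the line to be $\R(0,1)$. Together with $\R(e^{\ii\phi},1)$ it spans a plane over $e^{\ii\phi}\R\cup\{\infty\}$. For (b), we may assume $V=\cc\times\R$, so that $[V]=\infty$. The totally real planes of $V$ correspond to the affine lines of $\cc\times\{1\}$, and these lines are their circles. Two of them meet at $[\Pi\cap\Pi']$, which is $\infty$ exactly when they are parallel.
\end{proof}

\begin{lemma}
\label{lem:lift}
For every pattern there are real lines $l_{a,b}$ over the even vertices such that two neighboring lines span a plane over the circle of the face containing both vertices. They are unique up to a common complex factor. The four lines of a unit square span a $3$-space over the odd vertex at its center, and any three of them span this space.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:linear}(a) transports real lines along the edges of the $(a,b)$-lattice, and this transport commutes with complex scalars. Consider a unit square and send its central odd vertex to $\infty$. Its four circles become the sides of the quadrilateral formed by its even vertices $z_1,\dots,z_4\in\cc$. The lines $\R(z_j,1)$ are then transported to one another. Hence the holonomy is trivial, which gives existence and uniqueness. These lines lie in $\cc\times\R$, and any three are independent because consecutive circles are distinct.
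\end{proof}

Let $S$ be twisted. By uniqueness, $\rho(\lambda)$ has a representative $M_\lambda$, unique up to a real factor, with $l_{(a,b)+\lambda}=M_\lambda l_{a,b}$. These matrices commute up to scalars and have a common eigenvector, so they commute. We choose them multiplicatively in $\lambda$ and choose generators $\psi_{a,b}$ of $l_{a,b}$ equivariantly. Lemma~\ref{lem:lift} then yields~\eqref{eq:relations}. Another choice of the $M_\lambda$ moves $C$ and $Z$ by an element of $T(\R)$. We keep the $M_\lambda$ fixed from now on.

Each term in the expansion of $P=\det K$ has as exponent a sum of $N$ vectors of $\{0,1\}^2$. Each corner of $[0,N]^2$ comes from a single term, so the corner coefficients are non-zero. Thus $C$ avoids the four torus-fixed points, outside which $\calX$ is smooth. Put $r_3=r_1$ and $r_4=r_2$. The side of the square corresponding to $D_k$ has lattice length $r_k$, and the square has $g$ interior points in $\Lambda$. By the standard theory of Newton polygons~\cite{Kh},
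\[
C\cdot D_k=r_k,\qquad H^0(\calO_C)=\R,\qquad h^1(\calO_C)=g.
\]

Let $W=\operatorname{coker}K$. By~\eqref{eq:relations}, the rule $x^ay^b\mapsto\psi_{a,b}$ defines an $\R[\Lambda]$-linear map $\psi:W\to\cc^2$, where $\bx^\lambda$ acts on $\cc^2$ by $M_\lambda$. Since $P$ annihilates $W$ and $\psi(W)$ spans $\cc^2$ over $\cc$, the polynomial $P$ vanishes in $\calA$. So $Z\subset C$. Finally $\dim_\R\calA\leq4$, because commuting $2\times2$ matrices span a complex space of dimension at most two.

\subsection{Spectral systems}

The \emph{type} of $\nu\in\Z^4$ is $(\nu_1+\nu_3,\nu_2+\nu_4)$. We picture $\nu$ as the rectangle $[-\nu_3,\nu_1]\times[-\nu_4,\nu_2]$ in the $(a,b)$-plane. The type gives its width and height, which may be negative, and its \emph{center} is $\frac12(\nu_1-\nu_3,\nu_2-\nu_4)$.

Let $F^\circ$ be a coherent sheaf on the real scheme $C\cap T$ whose Fitting ideal on $T$ is $(P)$. A \emph{spectral system} is a family $(F_\nu)_{\nu\in\Z^4}$ of coherent extensions of $F^\circ$ to $C$, all contained in the direct image of $F^\circ$, such that:
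\begin{enumerate}[label=(S\arabic*)]
\item $F_{\nu-e_k}\subset F_\nu$, the quotient is supported on $D_k$, and $\chi(F_\nu)=|\nu|+1$;
\item $\bx^\lambda F_\nu=F_{\nu+(\lambda,-\lambda)}$ for $\lambda\in\Lambda$;
\item $F_{\nu+r_ke_k}=F_\nu(D_k)$.
\end{enumerate}
The spaces $V_\nu=H^0(F_\nu)$ are real subspaces of $H^0(F^\circ)$. An \emph{evaluation} is an $\R[\Lambda]$-linear map $\psi:H^0(F^\circ)\to\cc^2$. The system is \emph{acyclic at time $t$} if $H^0(F_\nu)=H^1(F_\nu)=0$ for all $\nu$ of type $(t-1,-t)$ or $(t,-t-1)$.

By (S1), the vanishing of $H^1(F_\nu)$ persists when $\nu$ increases, and it implies $\dim V_\nu=|\nu|+1$. For $k\neq l$ the sets $C\cap D_k$ and $C\cap D_l$ are disjoint, so the sequence
\[
0\to F_{\nu-e_k-e_l}\to F_{\nu-e_k}\oplus F_{\nu-e_l}\to F_\nu\to0
\]
is exact. Therefore
\begin{align}
V_{\nu-e_k}\cap V_{\nu-e_l}&=V_{\nu-e_k-e_l},\label{eq:meet}\\
V_{\nu-e_k}+V_{\nu-e_l}&=V_\nu\qquad\text{if }H^1(F_{\nu-e_k-e_l})=0.\label{eq:join}
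\end{align}

\begin{proposition}
\label{prop:cokernel}
Any $K$ with non-zero real periodic coefficients defines a spectral system with $H^0(F^\circ)=\operatorname{coker}K$ which is acyclic at time $0$. If $\nu$ has non-negative width and height, then $V_\nu$ is spanned by the monomials of its rectangle. If $C$ is smooth, the $F_\nu$ are line bundles.
\end{proposition}

\begin{proof}
Let $\pi:\PP^1\times\PP^1\to\calX$ be the quotient map and $\widetilde D_k$ the line over $D_k$. Set $E_\nu=\pi_*\calO(\sum\nu_k\widetilde D_k)$. On each toric chart, its sections are spanned by the monomials of the quadrant defined by one corner of the rectangle. Hence $K$ maps $E_{\nu-e_1-e_2}$ to $E_\nu$, injectively because $P\neq0$. Let $F_\nu$ be the cokernel.

The fiber of $E_\nu$ at a torus-fixed point has a finite basis of monomials. Each monomial of the quadrant lies in the image of $K$ modulo monomials deeper in the quadrant, because the coefficients are non-zero. By Nakayama's lemma, $F_\nu$ vanishes near the fixed points. Elsewhere $K$ is a map between vector bundles of rank $N$. Its determinant does not vanish along any $D_k$, since $D_k$ contains fixed points, so its divisor is $C$. Thus $F_\nu$ is a sheaf on $C$ with the required Fitting ideal. It has projective dimension one on a smooth surface, hence no sections with finite support, so it embeds in the direct image of its restriction to $T$. At a smooth point of $C$ the corank of $K$ is one, so $F_\nu$ is invertible there.

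Property (S2) and the inclusions in (S1) are clear. Property (S3) follows from $\pi^*D_k=r_k\widetilde D_k$. If $\nu$ has type $(w,h)$, then $E_\nu$ and $E_{\nu-e_1-e_2}$ have the cohomology of $\calO(w,h)$ and $\calO(w-1,h-1)$. Hence
\[
\chi(F_\nu)=(w+1)(h+1)-wh=|\nu|+1 .
\]
Both bundles have no cohomology if $(w,h)$ is $(-1,0)$ or $(0,-1)$. If $w,h\geq0$, then $H^1(\calO(w-1,h-1))=0$, so $H^0(E_\nu)$ maps onto $V_\nu$.
\end{proof}

\begin{lemma}
\label{lem:reconstruction}
Let $(F_\nu)$ be a spectral system which is acyclic at time $0$. Choose generators $s_{a,b}$ of the lines $V_{(a,b,-a,-b)}$ with $s_{(a,b)+\lambda}=\bx^\lambda s_{a,b}$. They satisfy four-term relations $K'$ with non-zero periodic coefficients, and $x^ay^b\mapsto s_{a,b}$ identifies the system of $K'$ with $(F_\nu)$. Moreover $\det K'$ is a constant multiple of $P$.
\end{lemma}

\begin{proof}
By~\eqref{eq:join} for the pairs $\{1,3\}$ and $\{2,4\}$ and induction, $V_\nu$ is spanned by the $s_{a,b}$ of its rectangle whenever the width and height are non-negative. For a unit square, $V_\nu$ has dimension three, and~\eqref{eq:join} for the other pairs shows that any three corners span it. This gives $K'$.

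Let $(F'_\nu)$ be the system of $K'$. For non-negative width and height, the map $V'_\nu\to V_\nu$ is a surjection between spaces of dimension $|\nu|+1$, hence a bijection. By (S3), the sections of any $F_\nu$ on the affine chart $\calX\setminus(D_1\cup D_2)$ form the union of the spaces $V_{\nu+j(e_1+e_2)}$, $j\geq0$, and similarly on the other three charts. So the two systems are isomorphic. Their Fitting ideals agree, and $\det K'$ and $P$ have the same Newton polygon, so these polynomials are proportional.
\end{proof}

\section{Mutation as a shift of the spectral system}
\label{sec:mutation}

Let $(F,\psi)$ be a spectral system with an evaluation. We call it \emph{admissible at time $t$} if it is acyclic at time $t$ and $\psi$ is injective on every $V_\nu$ of type $(t+1,1-t)$. In that case the spaces $\psi(V_\nu)$ are lines for the type $(t,-t)$, planes for the types $(t+1,-t)$ and $(t,1-t)$, and $3$-spaces for the type $(t+1,1-t)$. The index $\nu(v,t)$ of~\eqref{eq:nu} is the unique one of the first or last type whose center is the vertex $v$. We set
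\[
\Sigma_v(t)=[\psi(V_{\nu(v,t)})],
\]
and call the pair \emph{regular at time $t$} if moreover $\Sigma(t)$ is a pattern. By (S2), this pattern has monodromy $\rho$.

An index $\nu$ of type $(t+1,-t)$ is centered at a face of the grid, which is black if $t$ is even and white if $t$ is odd. The vertices of this face correspond to the lines $V_{\nu-e_1},V_{\nu-e_3}$ contained in $V_\nu$ and to the $3$-spaces $V_{\nu+e_2},V_{\nu+e_4}$ containing it. At a regular time $\psi(V_\nu)$ is therefore totally real and lies over the circle of the face. The type $(t,1-t)$ describes the faces of the other color in the same way.

By Lemma~\ref{lem:lift} and Proposition~\ref{prop:cokernel}, the pair attached to a twisted pattern $S$ is regular at time $0$, with $\Sigma(0)=S$. Conversely, if a pair is regular at time $0$, the vectors $\psi(s_{a,b})$ generate a lift of $\Sigma(0)$. Lemmas~\ref{lem:lift} and~\ref{lem:reconstruction} thus give the following statement.

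\begin{proposition}
\label{prop:bijection}
The patterns with matrices $M_\lambda$ and spectral curve $C$ correspond bijectively to the pairs $(F,\psi)$ on $C$ which are regular at time $0$, up to isomorphism and multiplication of $\psi$ by a non-zero complex number.
\end{proposition}

The dynamics now takes a simple form.

\begin{proposition}
\label{prop:step}
Let $(F,\psi)$ be regular at time $t$. Then the points $\Sigma_v(t+1)$ are well defined and are obtained from $\Sigma(t)$ by the rule $\mu_w$ if $t$ is even and $\mu_b$ if $t$ is odd. If they form a pattern, then $(F,\psi)$ is regular at time $t+1$.
\end{proposition}

\begin{proof}
The circles kept by the mutation are those of type $(t+1,-t)$. Fix $v$ and let $\nu=\nu(v,t)$. There are two cases.

\emph{The space $V_\nu$ has dimension three.} The kept circles at $v$ come from $V_{\nu-e_2}$ and $V_{\nu-e_4}$. By~\eqref{eq:meet} these planes meet in $V_{\nu-e_2-e_4}=V_{\nu(v,t+1)}$, which is a line by acyclicity. By Lemma~\ref{lem:linear}(b), its image lies over the second intersection point of the circles.

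\emph{The space $V_\nu$ is a line.} The kept circles come from $V_{\nu+e_1}$ and $V_{\nu+e_3}$. By~\eqref{eq:join} these planes span the $3$-space $V_{\nu+e_1+e_3}=V_{\nu(v,t+1)}$. The two circles are distinct, so $\psi$ is injective on this space. By Lemma~\ref{lem:linear}(b), its image lies over the second intersection point.

Suppose that $\Sigma(t+1)$ is a pattern. It only remains to check acyclicity for $\nu$ of type $(t+1,-t-2)$. The lines $V_{\nu+e_2}$ and $V_{\nu+e_4}$ give opposite vertices of a face of $\Sigma(t+1)$, so they are distinct. By~\eqref{eq:meet} we get $H^0(F_\nu)=0$, and then $H^1(F_\nu)=0$ since $\chi(F_\nu)=0$.
\end{proof}

Since $\nu(v,t+2)=\nu(v,t)+(1,-1,1,-1)$, the pair attached to $\mu(S)$ is obtained from that of $S$ by shifting the indices by $(1,-1,1,-1)$. In particular $\mu$ preserves $C$. By (S3),
\begin{equation}
\label{eq:shift}
F_{\nu+r(1,-1,1,-1)}=F_\nu(D).
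\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:translation}]
Since $H^0(\calO_C)=\R$, the line bundles on $C$ trivialized along $Z$ are parametrized by a smooth group scheme carrying a universal bundle. Its identity component is $G$, an extension of $\Pic^0(C)$ by the group of units of $\calA$ modulo scalars \cite[Sections 8.1, 8.2 and 9.2]{BLR}.

Let $(F,\psi)$ be the pair attached to $S$. By Proposition~\ref{prop:step} it is regular at every time $t\geq0$. Fix $\nu$ of type $(-1,0)$. By~\eqref{eq:shift}, we have $H^0(F_\nu(kD))=0$ for all $k\geq0$. Suppose that $D$ has positive degree on a reduced complex irreducible component $C'$. The subsheaf of $F_\nu\otimes\cc$ annihilated by the ideal of $C'$ has positive rank on $C'$. By Riemann--Roch its twist by $kD$ has sections for large $k$, a contradiction. So $D$ has non-positive degree on each component. Its total degree is zero, so all these degrees vanish and $\delta\in G(\R)$.

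Let $\ell\in G(\R)$ be a bundle $\calL$ with a trivialization along $Z$. Then $(F_\nu\otimes\calL)$ is a spectral system, because Euler characteristics are constant on the connected group $G$. As $\psi$ factors through $F^\circ|_Z$, the trivialization induces an evaluation $\psi_\ell$ of this system. Let $U$ be the set of $\ell$ for which this pair is regular at time $0$, and let $\Phi(\ell)$ be its pattern. Then $\Phi(0)=S$, and $\Phi(\ell)$ has spectral curve $C$ by Proposition~\ref{prop:bijection}.

By (S2), regularity involves finitely many conditions. Acyclicity is Zariski-open by semicontinuity. Where it holds, the relevant spaces $H^0(F_\nu\otimes\calL)$ form algebraic vector bundles, on which $\psi_\ell$ is an algebraic map to $\R^4$. The remaining conditions say that certain linear maps are injective and that certain points or circles are distinct. So $U$ is Zariski-open and $\Phi$ is rational.

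Suppose that $\mu^r(\Phi(\ell))$ is defined. By Proposition~\ref{prop:step}, the pair of $\ell$ is regular at time $2r$ and has this pattern at that time. By~\eqref{eq:shift}, this says that $\ell+\delta\in U$ and $\Phi(\ell+\delta)=\mu^r(\Phi(\ell))$.
\end{proof}

\section{Non-degenerate biperiodic patterns}
\label{sec:nondegenerate}

From now on $g\geq1$. We make the previous construction explicit when $C$ is smooth, and then check that almost all orbits are complete. Each component of $\Pic^g(C)(\R)$ is a torus of dimension $g$ which is Zariski-dense in $\Pic^g(C)$. So a proper algebraic subset meets it in a closed set of measure zero.

\subsection{Coordinates and the formula for the vertices}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
\emph{The marked point.} Let $S\in\calS_\Lambda^0$. The eigenvalue of $M_\lambda$ is a character of $\Lambda$, that is, a point $p\in T(\cc)$. If $p$ were real, then $\calA$ would be the sum of $\R$ and a two-dimensional ideal of square zero, because $u(\Lambda)$ spans $\cc$ over $\R$. This is impossible for a subscheme of a smooth curve. The homomorphism
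\[
\cc[\Lambda]\to\cc[\epsilon]/(\epsilon^2),\qquad \bx^\lambda\mapsto\bx^\lambda(p)(1+\epsilon u(\lambda))
\]
kills $P$, so it defines a non-zero tangent vector $\partial$ to $C$ at $p$. This proves~\eqref{eq:monodromy}. It also shows that $Z=2p+2\bar p$ and $\calA=\cc[\epsilon]/(\epsilon^2)$, and that $\cc^2$ is a free $\calA$-module of rank one.

\emph{Proof of (i).} The sheaves $F_\nu$ are real line bundles, and $L=F_0$ has degree $g$. By (S1), the quotient $F_\nu/F_{\nu-e_k}$ has length one over $\R$, and near $D_k$ the sheaf $F_\nu$ depends only on $\nu_k$. So the quotient is supported at a real point $q_{k,\nu_k}$. By (S3) these points form an ordering, and $F_\nu=L(\eta(\nu))$. Conversely, this formula defines a spectral system for any ordering and any $L\in\Pic^g(C)(\R)$. Here every real class is represented by a real bundle, since $C$ has real points.

The image of $\psi$ is an $\calA$-submodule spanning $\cc^2$, so $\psi$ is an isomorphism $L|_Z\to\cc^2$. Two such isomorphisms differ by a unit of $\calA$, and the units modulo $\cc^*$ act on $\oc$ as the group of translations. Now (i) follows from Proposition~\ref{prop:bijection}, from~\eqref{eq:shift}, and from the openness of regularity.

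\emph{Proof of (ii).} We only use admissibility. In a suitable local frame of $L$ at $p$, we have $\psi(s)=(\partial s(p),s(p))$. Let $\nu=\nu(v,t)$. If $|\nu|=0$, then $\Sigma_v(t)=\partial s(p)/s(p)$, where $s$ spans $V_\nu$. If $|\nu|=2$, a complex section $s=s_1+\ii s_2$ with $s_1,s_2\in V_\nu$ vanishes on $2\bar p$ exactly when $\psi(s_1)=\ii\psi(s_2)$. Its jet at $p$ is then $2\psi(s_1)$. So taking jets at $p$ identifies the space of these sections with the complex line $[\psi(V_\nu)]$. In both cases $L(\eta_{v,t})$ has a unique complex section $s$ up to scale, and
\[
\Sigma_v(t)=\partial s(p)/s(p).
\]

By Riemann's theorem \cite[Chapter 2, Section 7]{GH}, the function $z\mapsto\theta(L+\eta_{v,t}-z)$ has the same zeros as this section. Let $s,s'$ be two such sections, with divisors $\eta,\eta'$ in place of $\eta_{v,t}$, and view them as meromorphic sections of $L$. In the function
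\begin{equation}
\label{eq:harmonic}
\log\left|\frac{s(z)}{s'(z)}\right|^2-\log\frac{\|\theta\|^2(L+\eta-z)}{\|\theta\|^2(L+\eta'-z)}+2\operatorname{Re}\int^z\Omega_{\eta-\eta'}
\end{equation}
all singularities cancel. It is harmonic, because the curvature form of $\|\theta\|$ is translation-invariant. So it is constant. Differentiating at $p$ gives~\eqref{eq:theta} for the finite vertices. A vertex is infinite exactly when $s(p)=0$, and then so is $\zeta(L+\eta_{v,t})$.

\emph{The manifold $\calS^0_\Lambda$.} The lift and the coefficients of $K$ can locally be chosen continuously in $S$, so $\calS^0_\Lambda$ is open. Let $B^+$ be the open set of real non-degenerate polynomials whose boundary points are all real. The data $(P,p,\partial,\text{ordering},L,\psi)$ form a real-analytic manifold which submerses onto $B^+$. Those giving a pattern of $\calS_\Lambda$ form an open subset, on which the pattern depends analytically on the data. The pattern determines the data, locally continuously, up to scaling $P$, the action of $T(\R)$, and scaling $\psi$ by $\cc^*$. These actions are free. Since $P$ has $g+2r_1+2r_2$ coefficients, we obtain charts of dimension
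\[
(g+2r_1+2r_2-3)+2+2+g+2=2N+5 .
\]
The words ``almost every'' refer to Lebesgue measure in these charts.

\emph{Non-emptiness.} The real polynomials whose four side polynomials have simple real roots form a non-empty open set. Non-degeneracy is a non-empty Zariski-open condition, so $B^+\neq\emptyset$. For $P\in B^+$ and generic real $L$, the system $L(\eta(\nu))$ is acyclic at time $0$, as this asks finitely many translates of $L$ to avoid the theta divisor. By Lemma~\ref{lem:reconstruction}, some real $K$ has non-degenerate determinant. Hence a dense set of real $K$ does.

Now let $S\in\calS_\Lambda$ be such that $p$ is a smooth point of $C$. The cokernel of $K$ is invertible near $p$. So $\psi_{a,b}=(\partial f_{a,b}(p),f_{a,b}(p))$, where $f_{a,b}(z)$ is a scalar solution of the four-term relations with multipliers $\bx^\lambda(z)$, holomorphic in $z\in C$ near $p$. The point $p$, the vector $\partial$ and this solution deform continuously with $K$. Hence $S$ is a limit of patterns in $\calS^0_\Lambda$.

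Finally, a regular square grid has the lift $\psi_{a,b}=\ii^{a+b}(a+\ii b,1)$. Here $K$ is multiplication by $1+x-y+xy$, and $f_{a,b}=x^ay^b$ near the point $(\ii,\ii)$ of this conic. The polynomial $P$ is the product of $N$ distinct translates of the conic, so $C$ is reduced. Moving the point slightly along the conic gives a pattern for which $p$ is smooth on $C$. So the square grid lies in the closure of $\calS^0_\Lambda$.
\end{proof}

\begin{remark}
\label{rem:delaunay}
Call $S\in\calS_\Lambda$ a \emph{Delaunay pattern} if its faces are positively oriented convex quadrilaterals tiling the plane and no closed circumdisk contains a further vertex. By~\cite[Theorem 3 and its proof]{BS}, such patterns are parametrized up to similarity by their intersection angles, which range over a relatively open convex polytope. The parametrization is analytic, since the logarithmic radii modulo scaling form a non-degenerate critical point of an analytic function. The degenerate patterns form an analytic subset of this connected manifold. It is a proper subset by the last paragraph of the proof above, so it has measure zero.
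\end{remark}

\subsection{Complete orbits}

Call $p$ \emph{exceptional} if $2p$ is linearly equivalent to a sum of two boundary points of $C$. Since $g\geq1$, each curve has finitely many exceptional points.

\begin{lemma}
\label{lem:complete}
Suppose that $P\in B^+$ and that $p$ is non-real and not exceptional. For every ordering and every $t$, the system $L(\eta(\nu))$ is regular at time $t$, with no circle through $\infty$, for all real $L$ outside a proper algebraic subset.
\end{lemma}

\begin{proof}
Consider the following bundles of degree $g-1$:
\[
F_\nu\ \ (|\nu|=-1),\qquad F_\nu(-2\bar p),\ F_\nu(-p-\bar p)\ \ (|\nu|=1),\qquad F_\nu(-Z)\ \ (|\nu|=3).
\]
Only finitely many of them, modulo $\Lambda$, are relevant at time $t$, and for generic $L$ none of these has a section. The first family gives acyclicity. The last shows that $\psi$ is injective on the relevant $V_\nu$ with $|\nu|\leq3$. The middle ones show that the planes $\psi(V_\nu)$ are totally real and that their circles avoid $\infty$. So each face is inscribed in a circle, and neighboring circles are distinct by~\eqref{eq:meet} and Lemma~\ref{lem:linear}(b).

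We must show that the vertices of a face are distinct. The two vertices given by lines are distinct, as they come from distinct lines of a totally real plane. So are the two given by $3$-spaces, since these spaces intersect in that plane. Two adjacent vertices have indices $\nu$ and $\nu+e_k+e_l$ with $|\nu|=0$. By~\eqref{eq:theta}, their difference is
\[
\zeta(L')-\zeta(L'+q+q'-2\bar p)+\text{const},\qquad L'=L+\eta(\nu),
\]
for some boundary points $q,q'$. This is a meromorphic function of $L'\in\Pic^g(C)$, because the non-holomorphic parts cancel. The two terms have poles along two translates of the theta divisor. These translates are distinct since $p$ is not exceptional, so the function is not identically zero.
\end{proof}

In particular, almost every pattern of $\calS^0_\Lambda$ has a complete orbit made of ordinary circles in the plane.

\section{The twist condition}
\label{sec:twist}

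We first verify a complex form of the twist condition at one symmetric curve, and then carry it to every real component by monodromy.

Let $B$ be the connected variety of complex non-degenerate polynomials with exponents in $\Lambda$ and Newton polygon $[0,N]^2$. For $P\in B$ let $H=H^1(C,\cc)$. Let $\calH\subset H^1(C\cap T,\cc)$ be the set of classes with residue divisor $D$. It is an affine space directed by $H$, and these spaces form a local system on $B$. The differentials with simple poles and residue divisor $D$ form an affine subspace $\calF_P\subset\calH$ directed by $H^{1,0}_P$. It varies holomorphically with $P$.

\subsection{Monodromy}

We use the polynomials
\[
P_\epsilon=(x^N-1)(y^N-1)-\epsilon,
\]
which lie in $B$ for $\epsilon\neq0,1$. They are invariant under the group $R$ of pairs of $N$-th roots of unity.

For $\epsilon=0$ the curve is transverse to the boundary, and its components are the rational images of the lines $x=\text{const}$ and $y=\text{const}$. Its $N$ nodes form the image of $R$ in $T$. The monomials $\bx^\lambda$ with $\lambda\in\Lambda\cap[0,N)^2$ restrict to the $N$ characters of this group, so the nodes can be smoothed independently. Fix a small $\epsilon\neq0$ and let $a_1,\dots,a_N$ be the vanishing cycles. The monodromy group of $\calH$ then contains each Picard--Lefschetz transformation
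\begin{equation}
\label{eq:PL}
\xi\longmapsto\xi+\xi(a_j)\,a_j^\vee,
\end{equation}
where $a_j^\vee\in H$ is the Poincar\'e dual of $a_j$, with a fixed sign convention. It also contains the action of $R$, because $R$ lies in the connected group $(\cc^*)^2$, which acts on $B$. The group $R$ permutes the $a_j$ transitively up to sign. These cycles cut $C$ into pieces of genus zero, so they span a Lagrangian subspace of $H_1(C)$.

\begin{lemma}
\label{lem:monodromy}
The Zariski closure $\Gamma$ of the monodromy group in the affine group of $\calH$ contains all translations.
\end{lemma}

\begin{proof}
The translations in $\Gamma$ form an invariant subspace $H'\subset H$. The monodromy representation on the cohomology of a smooth projective family over a smooth variety is semisimple \cite[Th\'eor\`eme 4.2.6]{De}. So the group $\Gamma/H'$, which acts faithfully on $H$, is reductive. Its affine action on $\calH/H'$ therefore has a fixed point, represented by some $\xi\in\calH$. By~\eqref{eq:PL}, we have $\xi(a_j)a_j^\vee\in H'$ for all $j$.

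The piece of $C$ coming from a line $y=\text{const}$ meets $D_1$ and $D_3$ but not $D_2$ or $D_4$. The sum of the residues of $\xi$ on this piece is positive, so $\xi(a_j)\neq0$ for one of its boundary cycles. Thus one $a_j^\vee$ lies in $H'$, and by transitivity all do.

Let $H''$ be an invariant complement of $H'$ and let $\xi''\in H''$. Then $\xi''(a_j)a_j^\vee\in H'\cap H''=0$, so $\xi''$ vanishes on all $a_j$. As these span a Lagrangian subspace, $\xi''$ lies in the span of the $a_j^\vee$, hence in $H'$. So $H''=0$.
\end{proof}

\subsection{The derivative of the periods}

For $\xi\in\calF_P$, choose a local holomorphic section of $\calF$ through $\xi$ and differentiate it with respect to the interior coefficients of $P$. This gives a linear map
\[
\kappa(P,\xi):\cc^g\longrightarrow H/H^{1,0}_P .
\]
Two choices differ by a section of $H^{1,0}$ vanishing at $P$, whose derivative at $P$ lies in $H^{1,0}_P$. So $\kappa$ is well defined. It is holomorphic on the total space of $\calF$ and affine in $\xi$.

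\begin{lemma}
\label{lem:derivative}
The map $\kappa(P,\xi)$ is invertible for some $P\in B$ and some $\xi\in\calF_P$.
\end{lemma}

\begin{proof}
Write $P=\sum c_\lambda\bx^\lambda$ and consider the Poincar\'e residues
\[
\omega_\lambda=\operatorname{Res}\frac{\bx^\lambda}{P}\,\frac{dy}y\wedge\frac{dx}x=\frac{\bx^\lambda\,dx}{xy\,\partial P/\partial y}.
\]
For interior $\lambda$ they form a basis of $H^{1,0}_P$~\cite{Kh}. The form $\omega_0$ has at most simple poles on the boundary, with residues independent of the interior coefficients. On the curve $P_\epsilon=0$, with $X=x^N$, we have
\[
\omega_0=\frac{dX}{N^2X(X-1+\epsilon)},
\]
whose residue divisor is $(D_3/r_1-D_4/r_2)/(N(\epsilon-1))$. The forms $dx/x$ and $dy/y$ have locally constant classes and residue divisors $(D_3-D_1)/r_1$ and $(D_4-D_2)/r_2$. Hence
\[
\xi=\left[2rN(\epsilon-1)\,\omega_0-r\frac{dx}x+r\frac{dy}y\right]
\]
lies in $\calF_P$ for every $P\in B$ with the same boundary coefficients as $P_\epsilon$. The periods of $\omega_\lambda$ are integrals of the above $2$-form over tubes around cycles. Differentiating under the integral sign gives, at $P_\epsilon$,
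\[
\frac{\partial[\omega_0]}{\partial c_\lambda}=\frac{\partial[\omega_\lambda]}{\partial c_0}=-\frac{\partial[\omega_\lambda]}{\partial\epsilon}.
\]
It suffices to show that, for some $\epsilon$, these $g$ classes are independent modulo $H^{1,0}$.

The group $R$ acts on $[\omega_\lambda]$ and on its $\epsilon$-derivative by the character $\bx^\lambda$. These characters are distinct for distinct interior $\lambda$. So we need only show, for each $\lambda$, that the derivative is not identically proportional to $[\omega_\lambda]$. If it were, the line $\cc[\omega_\lambda]$ would be invariant under the monodromy around $\epsilon=0$. This monodromy is the product of the maps~\eqref{eq:PL} and is unipotent, so we would get $\sum_j\omega_\lambda(a_j)a_j^\vee=0$. Pairing with $\bar\omega_\lambda$ gives $\sum_j|\omega_\lambda(a_j)|^2=0$. By Riemann's bilinear relations, a non-zero holomorphic form cannot vanish on a real Lagrangian subspace. This is a contradiction.
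\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Work in a small ball of $B$ around a real polynomial, and trivialize $H$ and $\calH$ over it. Let $\sigma$ be the complex conjugation of a real curve in this ball. The linear involution $\sigma^*$ of cohomology does not depend on the curve. Let $H^-\subset H$ and $\calH^-\subset\calH$ be defined by $\sigma^*\xi=-\xi$.

For real $P$, uniqueness of $\Omega_D$ gives $\sigma^*\Omega_D=\overline{\Omega_D}$. The periods being imaginary, we get $[\Omega_D]\in\calH^-$. As $\sigma^*$ exchanges $H^{1,0}$ and $H^{0,1}$, the space $H^-$ is a complement of $H^{1,0}$. So throughout the ball, $\calF_P$ and $\calH^-$ meet transversally in one point $f(P)$. The map $f$ is holomorphic and equals $[\Omega_D]$ for real $P$. By Abel's theorem, $[\eta]\mapsto\exp\oint\Omega_\eta$ identifies $\Pic^0(C)$ with the group of unitary characters of $H_1(C,\Z)$. Thus $f$ is the holomorphic extension of a lift of the frequency map. Its derivative in the interior coefficients is invertible exactly when $\kappa(P,f(P))$ is.

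Suppose that $\det\kappa(P,f(P))$ vanishes identically on the ball. On the universal cover of $B$, the space $\calF_P$ is transverse to $\calH^-$ outside a proper analytic subset, and the vanishing persists there by analytic continuation. Hence, for each $P$ in the ball, every element $\gamma$ of the monodromy group has the following property: either $\gamma\calH^-$ is not transverse to $\calF_P$, or $\det\kappa(P,\cdot)$ vanishes at their intersection point. This property is Zariski-closed in $\gamma$. By Lemma~\ref{lem:monodromy} it holds for all translations. The translates of $\calH^-$ are transverse to $\calF_P$ and cover it. So $\det\kappa$ vanishes on $\calF$ over the ball, and hence over all of $B$. This contradicts Lemma~\ref{lem:derivative}. A non-zero holomorphic function cannot vanish on an open set of real points, so the first assertion is proved.

The multiples of an element of $\Pic^0(C)(\R)$ have a closure of dimension $g$ unless the element is killed by a character which is non-trivial on the identity component. The latter elements form a set of measure zero. The frequency map is a submersion almost everywhere. So for almost every $P\in B^+$, the multiples of $[D]$ are dense, and therefore equidistributed, in a union of components of $\Pic^0(C)(\R)$. Together with Theorem~\ref{thm:theta}, Lemma~\ref{lem:complete} and Fubini's theorem, this proves (i).

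For such $P$ and non-exceptional $p$, a function as in (ii) is constant on the patterns with a given ordering and with $L$ in a given component, since a single orbit is dense among them. Such $(P,p)$ are dense. In the charts of Theorem~\ref{thm:theta}, continuity extends the conclusion to all level sets, which proves (ii).

Torsion points are dense in $\Pic^0(C)(\R)$, so $[D]$ is torsion for a dense set of $P\in B^+$. For these $P$ and non-exceptional $p$, almost every $L$ gives a complete orbit by Lemma~\ref{lem:complete}. This orbit is periodic up to translation by Theorem~\ref{thm:theta}(i), which proves (iii).
\end{proof}

\subsection{The invariant measure and the drift}

\begin{proof}[Proof of Corollary~\ref{cor:drift}]
The measure is preserved because $\mu$ permutes the orderings and acts on $L$ by translations. Since $\eta_{v,t+2r}=\eta_{v,t}+D$, formula~\eqref{eq:theta} gives
\begin{equation}
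\label{eq:drift}
S_v(t+2rk)=c_{v,t}+2rk\,\mathbf V+\zeta(L+\eta_{v,t}+kD),
\end{equation}
with $c_{v,t}$ independent of $k$. The form $\Omega_D$ has finitely many zeros and $p$ ranges over an open subset of $C$, so $\mathbf V\neq0$ almost everywhere.

If $|\nu(v,t)|=0$, the argument $L'$ of $\zeta$ in~\eqref{eq:drift} is a real class. If $|\nu(v,t)|=2$, then $L'+2\bar p$ is real. In that case we use the invariance of $\|\theta\|$ under $\xi\mapsto K_C-\xi$, where $K_C$ is the canonical class. It gives $\zeta(L')=-\zeta(K_C-L'+2p)$, and the new argument is real. So we only need to estimate $\zeta$ on $\Pic^g(C)(\R)$. If $g=1$, its only pole is the non-real class $[p]$, so it is bounded there.

In general we claim that the set where $|\zeta|>A$ has Haar measure $O(A^{-2})$. The real effective divisors of degree $g$ form a compact manifold of dimension $g$ which maps smoothly onto $\Pic^g(C)(\R)$. It is therefore enough to prove the bound locally on this manifold, ignoring the special divisors. Fix a non-special divisor $\calD_0$ not containing $p$. As in~\eqref{eq:harmonic}, we have $\zeta(\calD)=\zeta(\calD_0)+\Omega_{\calD-\calD_0}(\partial)$. This is bounded near any divisor not containing $p$.

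Near a divisor containing $p$ with multiplicity $d\geq1$, let $z_1,\dots,z_d$ be the points of $\calD$ close to $p$, in a coordinate centered at $p$ in which $\partial$ is the unit vector. The non-leading coefficients of $h(z)=\prod(z-z_j)$ are $d$ complex coordinates in a chart of the manifold of real divisors, the points close to $\bar p$ being the conjugates of the $z_j$. We have
\[
\zeta(\calD)=-\sum_j\frac1{z_j}+O(1)=\frac{h'(0)}{h(0)}+O(1).
\]
So $|\zeta|>A$ forces the complex coordinate $h(0)$ into a disk of radius $O(1/A)$, which proves the claim.

By invariance of Haar measure, the set of $L$ for which the last term of~\eqref{eq:drift} exceeds $k^{1/2+\epsilon}$ in modulus has measure $O(k^{-1-2\epsilon})$. The Borel--Cantelli lemma, applied to each $v$, each $0\leq t<2r$ and each rational $\epsilon>0$, completes the proof.
\end{proof}

\end{document}
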